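\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Euler equations in a dilute porous medium]{A short proof of the homogenized limit for the 2D Euler equations in a dilute porous medium}
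\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a planar ideal fluid outside many holes of size $a$ whose centers are at least $d$ apart, with $a/d$ small. Hillairet, Lacave and Wu proved, by the method of reflections, that the flow is close to the solution of an Euler system with a modified div-curl law.

We give a short proof of their elliptic and dynamical theorems. It rests on one explicit inequality: the energy needed to correct a stream function on all the holes is the sum of the one-hole energies, up to a factor $1+O(a^2/d^2)$. The error $(a/d)^{3-\eta}$ is improved to $(a/d)^4$, and the condition $a/d\leq 1/8$ suffices for every shape and every time interval.
\end{abstract}

\maketitle

\section{Introduction}

The effect of many small impermeable obstacles on an ideal fluid depends on the ratio of their size to the gaps between them. For obstacles spread over a square, the fluid ignores them when this ratio tends to zero \cite{BLM}, and cannot enter the square when it tends to infinity \cite{LM}. In the intermediate regime, weakly nonlinear flows were studied in \cite{LionsMasmoudi,MikelicPaoli}. For the full Euler equations and a small volume fraction, Hillairet, Lacave and Wu \cite{HLW} identified the first-order effect of the obstacles, with an error estimate valid for any well-separated configuration. Duerinckx and Gloria \cite{DGEuler} later treated periodic media with no diluteness assumption. Their result is qualitative and does not contain the estimates of \cite{HLW}. The aim of this note is to prove these estimates in a simpler way.

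\medskip

Here is the setting. We fix a compact set $K_{PM}\subset\R^2$ and the closure $\K\subset[-1,1]^2$ of a Jordan domain of class $C^{1,\alpha}$, $\alpha>0$. Given $a>0$ and $N\geq2$ points $x_\ell$, the holes $\K_\ell$ and the fluid domain $\F_N$ satisfy
\begin{equation}\label{A}\tag{$A_{\eps_0}$}
\K_\ell:=x_\ell+a\K\subset K_{PM},\qquad
\F_N:=\R^2\setminus\bigcup_{\ell=1}^N\K_\ell,\qquad
d:=\min_{\ell\neq m}|x_\ell-x_m|\geq\frac a{\eps_0}.
\end{equation}
This is the scaling used in the computations of \cite[Section 2]{HLW}. The holes $x_\ell+\frac a2\K$ of the introduction of \cite{HLW} are obtained by taking $\K/2$ as the reference shape. The density of the holes
\[
\mu:=\sum_{\ell=1}^N\mathbf 1_{B(x_\ell,a)}
\]
is compared with a volume fraction $k$ in
\[
\mathcal{FV}(\eps_0):=\{k\in L^\infty(\R^2):\ \supp k\subset K_{PM},\ \|k\|_{L^\infty}\leq\eps_0^2\}.
\]
All errors will be measured by
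\[
\cE:=\Big(\frac ad\Big)^4+\|\mu-k\|_{H^{-1}(\R^2)}+\|k\|_{L^\infty(\R^2)}^2 .
\]

\subsection{Main result on the div-curl problem}

Let $f$ be a bounded vorticity with compact support in $\overline{\F_N}$. Its stream function in the perforated domain is the solution $\psi_N=\psi_N[f]\in C^1(\overline{\F_N})$ of
\begin{equation}\label{psiN}
\Delta\psi_N=f\ \text{in }\F_N,\quad \lim_{|x|\to\infty}\nabla\psi_N=0,\quad
\partial_\tau\psi_N=0\ \text{on }\partial\F_N,\quad
\int_{\partial\K_\ell}\partial_n\psi_N=0\ \text{for all }\ell .
\end{equation}
The homogenized stream function is the weak solution $\psi_c=\psi_c[f]\in H^1_{\rm loc}(\R^2)$ of
\begin{equation}\label{psic}
\div\big[({\rm I}_2+kM_\K)\nabla\psi_c\big]=f\ \text{in }\R^2,\qquad\lim_{|x|\to\infty}\nabla\psi_c=0 .
\end{equation}
Both are normalized by $\psi_N-\psi_0\to0$ and $\psi_c-\psi_0\to0$ at infinity, where
\[
\psi_0=\Delta^{-1}f:=\tfrac1{2\pi}\ln|\cdot|*f.
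\]
The matrix $M_\K$ is read off the one-hole problem. For $A\in\R^2$, let $V[A]$ be harmonic outside $\K$, equal to $A\cdot x$ plus a constant on $\K$, and vanishing at infinity. Then
\begin{equation}\label{defM}
V[A](x)=\frac{(M_\K A)\cdot x}{2|x|^2}+O(|x|^{-2})\qquad\text{as }|x|\to\infty .
\end{equation}
This is the matrix of \cite{HLW}. For the unit disk, it is $2{\rm I}_2$.

\begin{theorem}\label{thm-elliptic}
Let $\eps_0\leq1/8$, $R_f>0$ and $\cO\Subset\R^2$. There exists $C$ such that, for any $k\in\mathcal{FV}(\eps_0)$, any $\F_N$ satisfying \eqref{A} and any bounded $f$ supported in $B(0,R_f)\cap\overline{\F_N}$, the function $\psi_N-\psi_c$ is harmonic in $\R^2\setminus K_{PM}$ and
\begin{equation}\label{main}
\|\psi_N-\psi_c\|_{L^2(\cO\cap\F_N)}\leq C\|f\|_{L^\infty}\,\cE .
\end{equation}
Moreover, for any $p\in(1,\infty)$, there exists $C_p$ depending only on $p$ and $K_{PM}$ such that
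\begin{equation}\label{norms}
\|\mu-k\|_{H^{-1}(\R^2)}\leq C_p\|\mu-k\|_{W^{-1,p}(\R^2)}^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem-HLW}
Theorem 1.1 of \cite{HLW} states that $\psi_N-\psi_c=\Gamma_{1,N}+\Gamma_{2,N}$, where both terms are harmonic outside $K_{PM}$ and, for any $\eta\in(0,1)$ and $p\in(1,\infty)$, the norms of $\nabla\Gamma_{1,N}$ and $\Gamma_{2,N}$ in $L^2(\cO\cap\F_N)$ are bounded by a multiple of
\[
F:=\Big(\frac ad\Big)^{3-\eta}+\|\mu-k\|_{W^{-1,p}}^{\frac{p(1-\eta)}{p+2}}+\|\mu-k\|_{W^{-1,p}}^{\frac12}+\|k\|_{L^\infty}^2 .
\]
By \eqref{norms}, we have $\cE\leq CF$. That statement therefore follows from Theorem~\ref{thm-elliptic}, with $\Gamma_{1,N}=0$.
\end{remark}

The proof in \cite{HLW} builds an approximation of $\psi_N$ by three successive reflections, and controls the sums over pairs of holes by comparing them with singular integrals. We build no approximation. We observe instead that
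\[
\int(\psi_N-\psi_0)\,g=E(\psi_0,\Delta^{-1}g),
\]
where $E$ is a symmetric bilinear form and $E(u,u)$ is the least Dirichlet integral of a function which has the same gradient as $u$ on the holes. Being a minimum, $E(u,u)$ is easy to bound from both sides by the sum of the one-hole energies (Lemma~\ref{lem-bracket}). Polarization carries these bounds over to $E(u,v)$, and hence to $\psi_N$. No sum over pairs of holes appears.

\medskip

Several ingredients have a history. Bounding an effective coefficient by cell problems in disjoint ``security spheres'' goes back to Keller, Rubenfeld and Molyneux \cite{KRM}; see \cite{TR} for conductivity. Variational bounds and cell problems also underlie the proofs of the Einstein and Clausius--Mossotti formulas in \cite{HM,DGEinstein,DGCM}. These works concern the effective coefficient of a homogeneous medium, rather than the solution for a given finite configuration. The description of the solution by orthogonal projections is that of H\"ofer and Vel\'azquez \cite{HV} and H\"ofer \cite{Hofer}. For balls in $\R^3$, the latter paper compares the many-particle projection with the sum of the one-particle projections through Calder\'on--Zygmund estimates, and this is the closest result to Lemma~\ref{lem-bracket} that we know. Duality arguments which avoid reflections were given by G\'erard-Varet \cite{GV} and by G\'erard-Varet and H\"ofer \cite{GVH}, for balls in $\R^3$ and in the limit $N\to\infty$. The point of the present note is that the security-sphere bounds, written for arbitrary data and then polarized, suffice for the quantitative theorem.

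\subsection{Application to the 2D Euler flows}

With $\nabla^\perp=(-\partial_2,\partial_1)$, the Euler equations in $\F_N$ with no circulation around the holes read
\begin{equation}\label{EulerN}
\partial_t\omega_N+u_N\cdot\nabla\omega_N=0,\qquad u_N=\nabla^\perp\psi_N[\omega_N],\qquad\omega_N(0)=\omega_0 .
\end{equation}
As in \cite{HLW}, we consider the global solution of this problem (see Kikuchi \cite{Kikuchi}). We only use that $\omega_N(t)$ has compact support and is transported by the flow of $u_N$, which consists of measure-preserving bijections of $\F_N$. We extend $\omega_N$ by zero in the holes. The homogenized system is
\begin{equation}\label{Eulerc}
\partial_t\omega_c+u_c\cdot\nabla\omega_c=0,\qquad u_c=\nabla^\perp\psi_c[\omega_c],\qquad\omega_c(0)=\omega_0 .
\end{equation}
Equivalently, $u_c$ vanishes at infinity, $\div u_c=0$ and $\curl(({\rm I}_2+kJM_\K J^T)u_c)=\omega_c$, where $J$ is the rotation by $\pi/2$. Solutions are understood to have bounded support on bounded time intervals.

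\begin{theorem}\label{thm-Euler}
Let $\eps_0\leq1/8$, $\omega_0\in C^1_c(\R^2\setminus K_{PM})$ and $0<\delta<\dist(\supp\omega_0,K_{PM})$.
\begin{enumerate}
\item For any $k\in\mathcal{FV}(\eps_0)$, there are a maximal time $T_k\in(0,+\infty]$ and a unique solution $\omega_c\in C^1([0,T_k]\times\R^2)$ of \eqref{Eulerc} such that $\dist(\supp\omega_c(t),K_{PM})\geq\delta$ on $[0,T_k]$.
\item For any finite $T\leq T_k$ and any $\cO\Subset\R^2\setminus K_{PM}$, there exists $C$, independent of $k$, such that for any $\F_N$ satisfying \eqref{A} and any $t\in[0,T]$,
\[
\|(\omega_N-\omega_c)(t)\|_{L^1\cap L^\infty(\R^2)}+\|(u_N-u_c)(t)\|_{L^\infty(\cO)}\leq C\,\cE .
\]
\end{enumerate}
\end{theorem}

Since $\cE\leq CF$, this contains \cite[Theorem 1.2]{HLW}. The argument there uses $C^1$ bounds on $\omega_N$ and a bootstrap which keeps $\omega_N$ away from the holes. Neither is needed here, because we apply Theorem~\ref{thm-elliptic} to $\omega_c$ only and never differentiate $\omega_N$.

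\medskip

Theorem~\ref{thm-elliptic} is proved in Section~\ref{sec-elliptic}, and Theorem~\ref{thm-Euler} in Section~\ref{sec-Euler}. No result of \cite{HLW} is used.

\subsection*{Notations}

We write $M=M_\K$, $\eps=a/d$ and $\|f\|_*=\|f\|_{L^1}+\|f\|_{L^\infty}$. Norms and integrals are taken over $\R^2$ unless another set is given. The space $W^{-1,p}$ is the dual of $W^{1,p'}$, and $H^{-1}=W^{-1,2}$. We denote by $\dot H^1$ the Hilbert space of the functions $v\in H^1_{\rm loc}(\R^2)$ with $\nabla v\in L^2$, modulo constants. The constants $C$ never depend on $N$, $a$, the points $x_\ell$ or $k$.

\section{Elliptic estimate}\label{sec-elliptic}

From now on, $\eps\leq\eps_0\leq1/8$. We surround each hole by two disks,
\[
\K_\ell\subset D_\ell:=B(x_\ell,2a)\subset B_\ell:=B(x_\ell,d/2),\qquad D:=\bigcup_\ell D_\ell .
\]
The disks $B_\ell$ are disjoint. Each center is within $\sqrt2\,a\leq d/4$ of $K_{PM}$, so $d\leq2\diam K_{PM}$. Hence all the $B_\ell$ lie in a disk which depends only on $K_{PM}$, and
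\begin{equation}\label{geom}
a\leq d\leq C,\qquad |D|=16\eps^2\sum_\ell|B_\ell|\leq C\eps^2 .
\end{equation}

We use two classical facts. First, for $q\in(1,\infty)$, $\zeta\in C_c^\infty(\R^2)$ and $g$ supported in $B(0,R)$,
\begin{equation}\label{newton}
\|\nabla\Delta^{-1}g\|_{L^\infty}\leq\|g\|_*,\qquad
\|\zeta\Delta^{-1}g\|_{W^{2,q}}\leq C(q,\zeta,R)\|g\|_{L^q}.
\end{equation}
The first bound is immediate from the kernel; for the second, see \cite[Chapter 9]{GT}. Second, let $w$ be harmonic outside a disk. Assume either that $\nabla w$ is square integrable there, or that $\nabla w\to0$ at infinity and $w$ has no flux through large circles. Then its Fourier expansion shows that, after subtraction of a constant,
\begin{equation}\label{decay}
w=O(|x|^{-1}),\qquad\nabla w=O(|x|^{-2}).
\end{equation}
For such elements of $\dot H^1$, we always choose this representative.

\subsection{Description of $\psi_N$ via the energy of the holes}

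Let $S$ be a compact set and $u\in H^1_{\rm loc}(\R^2)$. The functions $v\in\dot H^1$ such that $\nabla v=\nabla u$ a.e.\ on $S$ form a nonempty closed affine subspace, and we call them \emph{competitors}. Let $Q_Su$ be the competitor of least norm. It is characterized by its orthogonality to every $v\in\dot H^1$ with $\nabla v=0$ on $S$. In particular, it is linear in $u$ and harmonic outside $S$. We set
\[
E_S(u,v):=\int\nabla Q_Su\cdot\nabla Q_Sv,\qquad E_S(u):=E_S(u,u).
\]
By orthogonality,
\begin{equation}\label{orth}
E_S(u,v)=\int\nabla Q_Su\cdot\nabla v\qquad\text{for all }v\in\dot H^1 .
\end{equation}
We write $Q,E$ when $S$ is the union of the holes, and $Q_\ell,E_\ell$ when $S=\K_\ell$.

\medskip

With these definitions, we have
\begin{equation}\label{repr}
\psi_N=\psi_0-Q\psi_0 .
\end{equation}
Indeed, the right-hand side has Laplacian $f$ in $\F_N$ and is constant on each hole, so it is $C^1$ up to the boundary \cite[Section 8.11]{GT}. The flux of $\psi_0$ around a hole vanishes because $f=0$ in the hole. The flux of $Q\psi_0$ vanishes too, by orthogonality to a cutoff function equal to $1$ near this hole and to $0$ near the others. The conditions at infinity follow from \eqref{decay}. Finally, the difference of two solutions of \eqref{psiN} satisfies \eqref{decay}, hence is constant by Green's formula.

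\medskip

We need two properties of a single hole. The extension of $u|_{D_\ell}$ by inversion across $\partial D_\ell$ is a competitor, and inversion preserves the Dirichlet integral. Thus
\begin{equation}\label{one}
E_\ell(u)\leq2\|\nabla u\|_{L^2(D_\ell)}^2 .
\end{equation}
Next, $Q_\K(A\cdot x)=V[A]$. We apply \eqref{orth} to a compactly supported function equal to $A'\cdot x$ on a large disk $B(0,\rho)$, and integrate by parts inside and outside this disk:
\[
E_\K(A\cdot x,A'\cdot x)=\int_{\partial B(0,\rho)}\Big(V[A]\,A'\cdot n-(A'\cdot x)\,\partial_nV[A]\Big).
\]
By \eqref{defM}, each of the two terms contributes $\frac\pi2MA\cdot A'$ as $\rho\to\infty$. After scaling,
\begin{equation}\label{linear}
E_\ell(A\cdot x,A'\cdot x)=\pi a^2\,MA\cdot A' .
\end{equation}
So $M$ is symmetric, and $0\leq M\leq8\,{\rm I}_2$ by \eqref{one}.

\medskip

The next lemma accounts for all the interactions between the holes.

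\begin{lemma}\label{lem-bracket}
Let $\tau:=\dfrac{1-16\eps^2}{1+16\eps^2}$. For all $u,v\in H^1_{\rm loc}(\R^2)$, we have
\begin{equation}\label{bracket}
\tau\sum_\ell E_\ell(u)\leq E(u)\leq\frac1\tau\sum_\ell E_\ell(u)
\end{equation}
and
\begin{equation}\label{polar}
\Big|E(u,v)-\sum_\ell E_\ell(u,v)\Big|\leq C\eps^2\|\nabla u\|_{L^2(D)}\|\nabla v\|_{L^2(D)} .
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $x=x_\ell+2a\,e^{s+i\theta}$, the exterior of $D_\ell$ is $\{s>0\}$ and the annulus $B_\ell\setminus D_\ell$ is $\{0<s<L\}$, where $L=\ln(d/4a)$. Note that $\tanh L=\tau$. The Dirichlet integral of $\sum v_n(s)e^{in\theta}$ is $2\pi\sum\int(|v_n'|^2+n^2|v_n|^2)\dd s$, which can be minimized mode by mode. Hence the least energy of an extension of a mean-free trace $h=\sum_{n\neq0}h_ne^{in\theta}\in H^{1/2}(\partial D_\ell)$ is
\begin{itemize}
\item[(i)] $e(h):=2\pi\sum|n||h_n|^2$ in the exterior of $D_\ell$;
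\item[(ii)] $2\pi\sum|n|\tanh(|n|L)|h_n|^2\geq\tau e(h)$ in the annulus, with no condition on $\partial B_\ell$;
\item[(iii)] $2\pi\sum|n|\coth(|n|L)|h_n|^2\leq\tau^{-1}e(h)$ in the annulus, with the value $0$ on $\partial B_\ell$.
\end{itemize}
The minimizing profiles are multiples of $e^{-|n|s}$, $\cosh n(L-s)$ and $\sinh n(L-s)$ respectively.

For the lower bound, fix $\ell$ and add a constant to $Qu$ so that its trace $h$ on $\partial D_\ell$ is mean-free. Keep this function in $D_\ell$ and use the extension (i) outside. We obtain a competitor for $E_\ell(u)$, so that, by (ii),
\[
E_\ell(u)\leq\int_{D_\ell}|\nabla Qu|^2+e(h)\leq\frac1\tau\int_{B_\ell}|\nabla Qu|^2 .
\]
It remains to sum over the disjoint disks $B_\ell$.

For the upper bound, add a constant to $Q_\ell u$ so that its trace $h$ on $\partial D_\ell$ is mean-free. Keep this function in $D_\ell$, use the extension (iii) in the annulus, and extend by zero. By (i), the resulting function $v_\ell$ satisfies
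\[
\int|\nabla v_\ell|^2\leq\int_{D_\ell}|\nabla Q_\ell u|^2+\frac1\tau e(h)\leq\frac1\tau E_\ell(u).
\]
The function $v_\ell$ vanishes outside $B_\ell$, so $\sum v_\ell$ is a competitor for $E(u)$, with energy at most $\tau^{-1}\sum E_\ell(u)$. This proves \eqref{bracket}.

By \eqref{bracket} and \eqref{one}, the symmetric form $b:=E-\sum E_\ell$ satisfies
\[
|b(u,u)|\leq2(\tau^{-1}-1)\|\nabla u\|_{L^2(D)}^2\leq C\eps^2\|\nabla u\|_{L^2(D)}^2.
\]
From $4b(u,v)=b(u+v,u+v)-b(u-v,u-v)$, we get $|b(u,v)|\leq C\eps^2(\|\nabla u\|^2_{L^2(D)}+\|\nabla v\|^2_{L^2(D)})$. Replacing $(u,v)$ by $(tu,v/t)$ and optimizing in $t>0$ gives \eqref{polar}.
\end{proof}

In particular, \eqref{repr}, \eqref{bracket}, \eqref{one} and \eqref{newton} yield, whatever the compact support of $f$ in $\overline{\F_N}$,
\begin{equation}\label{wN}
\|\nabla(\psi_N-\psi_0)\|_{L^2}=E(\psi_0)^{1/2}\leq C\|\nabla\psi_0\|_{L^2(D)}\leq C\|f\|_* .
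\end{equation}

\subsection{Construction of $\psi_c$}

Let $f$ be bounded with compact support. As $|kM|\leq8\eps_0^2\leq1/8$, the Lax--Milgram theorem provides a unique $w_c=w_c[f]\in\dot H^1$ such that
\begin{equation}\label{wc-eq}
-\int\nabla w_c\cdot\nabla v=\int kM(\nabla\psi_0+\nabla w_c)\cdot\nabla v\qquad\text{for all }v\in\dot H^1 .
\end{equation}
Taking $v=w_c$ and using \eqref{newton}, we find
\begin{equation}\label{wc}
\|\nabla w_c\|_{L^2}\leq C\|k\|_{L^\infty}\|f\|_* .
\end{equation}
The function $w_c$ is harmonic outside $K_{PM}$ and satisfies \eqref{decay}, so $\psi_c:=\psi_0+w_c$ solves \eqref{psic}. The difference of two solutions has no flux through large circles. It therefore satisfies \eqref{decay}, and the energy identity shows that it is constant.

\subsection{Comparison of the discrete and homogenized energies}

\begin{proposition}\label{prop}
For all $u\in W^{2,4}(\R^2)$ and $v\in H^2(\R^2)$,
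\[
\Big|E(u,v)-\int kM\nabla u\cdot\nabla v\Big|\leq C\big(\eps^4+\|\mu-k\|_{H^{-1}}\big)\|u\|_{W^{2,4}}\|v\|_{H^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\|u\|_{W^{2,4}}=\|v\|_{H^2}=1$. Then $\|\nabla u\|_{L^\infty}+\|\nabla v\|_{L^4}\leq C$ by Sobolev embedding, and $\|\nabla u\|_{L^2(D)}\leq C|D|^{1/2}$.

\medskip\noindent
\emph{From $E$ to the one-hole energies.} Split $\nabla v$ on $B_\ell$ into its mean and a remainder. Since $|D_\ell|=16\eps^2|B_\ell|$, the Poincar\'e--Wirtinger inequality gives
\[
\|\nabla v\|_{L^2(D_\ell)}\leq4\eps\|\nabla v\|_{L^2(B_\ell)}+Cd\|\nabla^2v\|_{L^2(B_\ell)}.
\]
Hence $\|\nabla v\|_{L^2(D)}\leq C(\eps+d)$. By \eqref{polar}, \eqref{geom} and $\eps d=a$,
\begin{equation}\label{step1}
\Big|E(u,v)-\sum_\ell E_\ell(u,v)\Big|\leq C\eps^2|D|^{1/2}(\eps+d)\leq C\big(\eps^4+a|D|^{1/2}\big).
\end{equation}

\medskip\noindent
\emph{From the one-hole energies to $\mu$.} We argue as in the Bramble--Hilbert lemma. By \eqref{one}, the form
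\[
b_\ell(u,v):=E_\ell(u,v)-\int_{B(x_\ell,a)}M\nabla u\cdot\nabla v
\]
is bounded by $C\|\nabla u\|_{L^2(D_\ell)}\|\nabla v\|_{L^2(D_\ell)}$. By \eqref{linear}, it vanishes when both arguments are linear. Let $\bar u,\bar v$ be the linear functions whose gradients are the means of $\nabla u,\nabla v$ on $D_\ell$. Then $b_\ell(u,v)=b_\ell(u-\bar u,v)+b_\ell(\bar u,v-\bar v)$. We apply the Poincar\'e--Wirtinger inequality on $D_\ell$ and sum over $\ell$:
\begin{equation}\label{step2}
\begin{aligned}
\Big|\sum_\ell E_\ell(u,v)-\int\mu M\nabla u\cdot\nabla v\Big|
&\leq Ca\Big(\|\nabla^2u\|_{L^2(D)}\|\nabla v\|_{L^2(D)}+\|\nabla u\|_{L^2(D)}\|\nabla^2v\|_{L^2(D)}\Big)\\
&\leq Ca|D|^{1/2}.
\end{aligned}
\end{equation}
The last line uses $\|\cdot\|_{L^2(D)}\leq|D|^{1/4}\|\cdot\|_{L^4}$ for $\nabla^2u$ and $\nabla v$.

\medskip\noindent
\emph{From $\mu$ to $k$.} We have
\[
\|M\nabla u\cdot\nabla v\|_{H^1}\leq C\big(\|\nabla u\|_{L^\infty}\|\nabla v\|_{H^1}+\|\nabla^2u\|_{L^4}\|\nabla v\|_{L^4}\big)\leq C,
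\]
and so
\begin{equation}\label{step3}
\Big|\int(\mu-k)M\nabla u\cdot\nabla v\Big|\leq C\|\mu-k\|_{H^{-1}} .
\end{equation}

It remains to bound $a|D|^{1/2}$. In \cite[Section 2.1]{HLW}, the size $a$ is estimated by testing $\mu-k$ against a bump on one hole. We do so on all the holes at once, with $\beta:=\sum_\ell(a-|x-x_\ell|)_+$. We have $\int\beta=a|D|/12$ and $\|\beta\|_{H^1}\leq C|D|^{1/2}$, and $\mu-k\geq1/2$ where $\beta>0$. Therefore
\[
\frac{a|D|}{24}\leq\int(\mu-k)\beta\leq C|D|^{1/2}\|\mu-k\|_{H^{-1}},
\]
that is, $a|D|^{1/2}\leq C\|\mu-k\|_{H^{-1}}$. Adding \eqref{step1}, \eqref{step2} and \eqref{step3} completes the proof.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm-elliptic}}

We have $\psi_N-\psi_c=-Q\psi_0-w_c$, which is harmonic outside $K_{PM}$. Fix $R\geq R_f$ such that $B(0,R)$ contains $\cO$ and $K_{PM}$, and fix $\zeta\in C_c^\infty(\R^2)$ equal to $1$ on $B(0,R+1)$. Given $g\in C_c^\infty(B(0,R))$, we set
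\[
u:=\zeta\psi_0,\qquad v:=\zeta\Delta^{-1}g,\qquad z:=(1-\zeta)\Delta^{-1}g .
\]
By \eqref{newton}, $\|u\|_{W^{2,4}}\leq C\|f\|_{L^\infty}$ and $\|v\|_{H^2}\leq C\|g\|_{L^2}$.

The function $z$ vanishes on $B(0,R+1)$, and at infinity $z=O(\ln|x|)$ and $\nabla z=O(|x|^{-1})$. As $\psi_N-\psi_c$ is harmonic on the support of $z$ and satisfies \eqref{decay}, Green's formula gives $\int(\psi_N-\psi_c)\Delta z=0$. Since $g=\Delta v+\Delta z$, we deduce from \eqref{orth} and \eqref{wc-eq} that
\[
\int(\psi_N-\psi_c)g=\int(\nabla Q\psi_0+\nabla w_c)\cdot\nabla v
=\Big(E(u,v)-\int kM\nabla u\cdot\nabla v\Big)-\int kM\nabla w_c\cdot\nabla v .
\]
Proposition~\ref{prop} bounds the term in parentheses. By \eqref{wc}, the last integral is at most $C\|k\|_{L^\infty}^2\|f\|_{L^\infty}\|g\|_{L^2}$ in absolute value. Taking the supremum over $\|g\|_{L^2}\leq1$ gives \eqref{main}.

Finally, $\nu:=\mu-k$ is bounded by $2$ and supported in a fixed disk. The kernel $G$ of $(1-\Delta)^{-1}$ belongs to $W^{1,1}(\R^2)$, so Young's inequality gives
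\[
\|\nu\|_{H^{-1}}^2=\int\nu\,(G*\nu)\leq\|\nu\|_{W^{-1,p}}\|G*\nu\|_{W^{1,p'}}\leq C\|\nu\|_{W^{-1,p}}\|\nu\|_{L^{p'}}\leq C\|\nu\|_{W^{-1,p}} .
\]
This is \eqref{norms}, and Theorem~\ref{thm-elliptic} is proved.\qed

\section{The homogenized Euler equations}\label{sec-Euler}

In this section, constants may depend on $\omega_0$ and $\delta$. Existence, uniqueness and stability all rely on the following standard comparison, in which only one of the two vorticities is differentiated.

\begin{lemma}\label{lem-transport}
Let $\Omega$ be $\R^2$ or $\F_N$. Assume that the flow $X$ of $u$ consists of measure-preserving bijections of $\Omega$, and that $\omega(t,X(t,x))=\omega_0(x)$. Let $\tilde\omega$ be a $C^1$ solution of $\partial_t\tilde\omega+\tilde u\cdot\nabla\tilde\omega=0$, with compact support in $\Omega$ and $\tilde\omega(0)=\omega_0$. Then
\[
\|(\omega-\tilde\omega)(t)\|_*\leq\int_0^t\|(u-\tilde u)(s)\|_{L^\infty(\supp\tilde\omega(s))}\|\nabla\tilde\omega(s)\|_*\dd s .
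\]
\end{lemma}

\begin{proof}
Differentiating $\tilde\omega$ along $X$ gives
\[
(\tilde\omega-\omega)(t,X(t,x))=\int_0^t\big((u-\tilde u)\cdot\nabla\tilde\omega\big)(s,X(s,x))\dd s.
\]
We take the $L^1$ and $L^\infty$ norms in $x$.
\end{proof}

\subsection{Well-posedness of the homogenized system}

We cut the velocity off near $K_{PM}$, and then run the classical iteration for the Euler equations (see e.g.\ \cite{MB,MP}). Let $\chi$ be a smooth function, equal to $0$ within distance $\delta/4$ of $K_{PM}$ and to $1$ beyond distance $\delta/2$. We set
\[
U[f]:=\nabla^\perp\big(\Delta^{-1}f+\chi\,w_c[f]\big).
\]
This field is linear in $f$ and divergence free. It equals $\nabla^\perp\psi_c[f]$ beyond distance $\delta/2$ from $K_{PM}$. We claim that, for any $r\in(0,1]$,
\begin{equation}\label{U}
\|U[f]\|_{L^\infty}\leq C\|f\|_*,\qquad
\|\nabla U[f]\|_{L^\infty}\leq C\Big(r\|\nabla f\|_{L^\infty}+\|f\|_*\ln\frac2r\Big).
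\end{equation}
Indeed, \eqref{wc-eq} and \eqref{decay} give $w_c=-\frac{x}{2\pi|x|^2}*(kM\nabla\psi_c)$. The field $kM\nabla\psi_c$ is supported in $K_{PM}$, and its $L^1$ norm is at most $C\|f\|_*$ by \eqref{newton} and \eqref{wc}. So $\|\chi w_c\|_{W^{2,\infty}}\leq C\|f\|_*$. Next, $\nabla^2\Delta^{-1}f$ is the sum of $\frac12f\,{\rm I}_2$ and of the principal value convolution of $f$ with a kernel which is homogeneous of degree $-2$ and mean-free on circles. Splitting this convolution at the radii $r$ and $1$ proves \eqref{U}.

\medskip

Let $\omega^0(t):=\omega_0$, and let $\omega^{n+1}$ be obtained by transporting $\omega_0$ along the flow of $U[\omega^n]$. Each $\omega^n$ is $C^1$, with $\|\omega^n(t)\|_*=\|\omega_0\|_*$. The velocities are thus uniformly bounded. Set $y_n(t):=\ln(2+\|\nabla\omega^n(t)\|_{L^\infty})$, and let $y_0$ be the common initial value. By \eqref{U} with $r=e^{-y_n}$,
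\[
y_{n+1}(t)\leq y_0+\int_0^t\|\nabla U[\omega^n(s)]\|_{L^\infty}\dd s\leq y_0+C\int_0^ty_n(s)\dd s .
\]
By induction, $y_n(t)\leq y_0e^{Ct}$. For any finite $T$, we therefore have on $[0,T]$
\begin{equation}\label{bounds}
\supp\omega^n(t)\subset\overline{B(0,R_T)},\qquad\|\nabla\omega^n(t)\|_*\leq C_T,
\end{equation}
with $R_T$ and $C_T$ independent of $n$ and $k$. Lemma~\ref{lem-transport} and \eqref{U} now give
\[
\|(\omega^{n+1}-\omega^n)(t)\|_*\leq C\,C_T\int_0^t\|(\omega^n-\omega^{n-1})(s)\|_*\dd s .
\]
Hence $\omega^n$ converges in $C([0,T];L^1\cap L^\infty)$ to some $\omega$. We apply \eqref{U} to $\omega^n-\omega^m$, and let $n,m\to\infty$ and then $r\to0$. This shows that $U[\omega^n]$ and its gradient converge uniformly on $[0,T]\times\R^2$. So $U[\omega]$ has a $C^1$ flow $X$, the flows of $U[\omega^n]$ converge to $X$, and $\omega(t)=\omega_0\circ X(t)^{-1}$. We have obtained a global $C^1$ solution of
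\begin{equation}\label{trunc}
\partial_t\omega+U[\omega]\cdot\nabla\omega=0,\qquad\omega(0)=\omega_0,
\end{equation}
which satisfies \eqref{bounds}. It is unique on any time interval, by Lemma~\ref{lem-transport}, \eqref{U} and Gronwall's lemma.

Let $T_k$ be the largest time such that $\dist(\supp\omega(t),K_{PM})\geq\delta$ on $[0,T_k]$. It is positive because $U[\omega]$ is bounded. For vorticities which stay at distance at least $\delta$ from $K_{PM}$, the systems \eqref{trunc} and \eqref{Eulerc} coincide. This proves the first statement of Theorem~\ref{thm-Euler}, with $\omega_c:=\omega$.

\subsection{Stability estimate}

Let $T\leq T_k$ be finite. Enlarging $\cO\Subset\R^2\setminus K_{PM}$ if necessary, we assume that it contains $\{|x|\leq R_T,\ \dist(x,K_{PM})\geq\delta\}$, and hence the support of $\omega_c(t)$ for all $t\leq T$. By linearity,
\[
u_N-u_c=\nabla^\perp\psi_N[\omega_N-\omega_c]+\nabla^\perp\big(\psi_N[\omega_c]-\psi_c[\omega_c]\big).
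\]
For the first term, recall that $\psi_N[f]-\Delta^{-1}f$ is harmonic outside $K_{PM}$. The mean value property, \eqref{wN} and \eqref{newton} give $\|\nabla\psi_N[f]\|_{L^\infty(\cO)}\leq C\|f\|_*$, however close the support of $f$ is to the holes. The second term is the rotated gradient of a function which is harmonic outside $K_{PM}$. By Theorem~\ref{thm-elliptic} on a neighborhood of $\overline\cO$ and interior estimates, it is bounded by $C\cE$ on $\cO$. Thus
\begin{equation}\label{vel}
\|(u_N-u_c)(t)\|_{L^\infty(\cO)}\leq C\big(\|(\omega_N-\omega_c)(t)\|_*+\cE\big),\qquad t\in[0,T].
\end{equation}
We now apply Lemma~\ref{lem-transport} with $\omega=\omega_N$ and $\tilde\omega=\omega_c$. In view of \eqref{bounds} and \eqref{vel},
\[
\|(\omega_N-\omega_c)(t)\|_*\leq C\int_0^t\big(\|(\omega_N-\omega_c)(s)\|_*+\cE\big)\dd s .
\]
Gronwall's lemma gives $\|(\omega_N-\omega_c)(t)\|_*\leq C\cE$ on $[0,T]$, and \eqref{vel} then gives the estimate on the velocities. Theorem~\ref{thm-Euler} is proved.\qed

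\begin{thebibliography}{99}

\bibitem{BLM}
V.~Bonnaillie-No\"el, C.~Lacave, and N.~Masmoudi.
Permeability through a perforated domain for the incompressible 2D Euler equations.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32(1):159--182, 2015.

\bibitem{DGEinstein}
M.~Duerinckx and A.~Gloria.
On Einstein's effective viscosity formula.
arXiv:2008.03837.

\bibitem{DGCM}
M.~Duerinckx and A.~Gloria.
The Clausius--Mossotti formula.
arXiv:2211.05379.

\bibitem{DGEuler}
M.~Duerinckx and A.~Gloria.
Homogenization of the 2D Euler system: lakes and porous media.
arXiv:2409.01474.

\bibitem{GV}
D.~G\'erard-Varet.
A simple justification of effective models for conducting or fluid media with dilute spherical inclusions.
arXiv:1909.11931.

\bibitem{GVH}
D.~G\'erard-Varet and R.~M. H\"ofer.
Mild assumptions for the derivation of Einstein's effective viscosity formula.
arXiv:2002.04846.

\bibitem{GT}
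D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, Berlin, second edition, 1983.

\bibitem{HM}
B.~M. Haines and A.~L. Mazzucato.
A proof of Einstein's effective viscosity for a dilute suspension of spheres.
arXiv:1104.1102.

\bibitem{HLW}
M.~Hillairet, C.~Lacave, and D.~Wu.
A homogenized limit for the 2D Euler equations in a perforated domain.
\emph{Anal. PDE}, 15(5):1131--1167, 2022.

\bibitem{Hofer}
R.~M. H\"ofer.
Convergence of the method of reflections for particle suspensions in Stokes flows.
arXiv:1912.04388.

\bibitem{HV}
R.~M. H\"ofer and J.~J.~L. Vel\'azquez.
The method of reflections, homogenization and screening for Poisson and Stokes equations in perforated domains.
\emph{Arch. Ration. Mech. Anal.}, 227(3):1165--1221, 2018.

\bibitem{KRM}
J.~B. Keller, L.~A. Rubenfeld, and J.~E. Molyneux.
Extremum principles for slow viscous flows with applications to suspensions.
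\emph{J. Fluid Mech.}, 30:97--125, 1967.

\bibitem{Kikuchi}
K.~Kikuchi.
Exterior problem for the two-dimensional Euler equation.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 30(1):63--92, 1983.

\bibitem{LM}
C.~Lacave and N.~Masmoudi.
Impermeability through a perforated domain for the incompressible two dimensional Euler equations.
\emph{Arch. Ration. Mech. Anal.}, 221(3):1117--1160, 2016.

\bibitem{LionsMasmoudi}
P.-L. Lions and N.~Masmoudi.
Homogenization of the Euler system in a 2D porous medium.
\emph{J. Math. Pures Appl. (9)}, 84(1):1--20, 2005.

\bibitem{MB}
A.~J. Majda and A.~L. Bertozzi.
\emph{Vorticity and incompressible flow}.
Cambridge University Press, Cambridge, 2002.

\bibitem{MP}
C.~Marchioro and M.~Pulvirenti.
\emph{Mathematical theory of incompressible nonviscous fluids}.
Springer, New York, 1994.

\bibitem{MikelicPaoli}
A.~Mikeli\'c and L.~Paoli.
Homogenization of the inviscid incompressible fluid flow through a 2D porous medium.
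\emph{Proc. Amer. Math. Soc.}, 127(7):2019--2028, 1999.

\bibitem{TR}
S.~Torquato and J.~Rubinstein.
Improved bounds on the effective conductivity of high-contrast suspensions.
\emph{J. Appl. Phys.}, 69(10):7118--7125, 1991.

\end{thebibliography}

\end{document}
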